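\documentclass{amsart}

\usepackage{amssymb}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newcounter{NoMain}
\newtheorem{mainthm}[NoMain]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Relative strong property (T)]{Relative strong property (T) for connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22D55; Secondary 22D12, 22E40, 20F67}

\begin{abstract}
We consider pairs $(G,H)$ where $G$ is a connected Lie group and $H$ is a subgroup, and we determine which of them have the relative form of Lafforgue's strong property (T). This happens exactly when $H$ is relatively compact modulo the closed normal subgroup generated by the simple Levi factors of real rank at least two. In particular, the relative property (T) produced by factors of rank one acting on the radical is never strong. The main step is to show that any extension of a product of hyperbolic groups with amenable kernel has an affine action on a Hilbert space whose orbits are all proper and whose linear part grows polynomially. Finally, we prove that a lattice in a connected Lie group has strong property (T) if and only if the Lie group has it.
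\end{abstract}

\maketitle

\section{Introduction}

In this article, we ask which subgroups of a connected Lie group $G$ must fix a point whenever $G$ acts on a Hilbert space by affine maps with slowly growing Lipschitz constants. For isometric actions, this is relative property (T), whose basic example is Kazhdan's pair $(SL_2(\R)\ltimes\R^2,\R^2)$ (see \cite{BHV}). In that case the answer is known. Wang characterized the connected Lie groups with property (T) (\cite{Wang}), and those with the Haagerup property were classified in \cite{CCJJV}. Cornulier then exhibited a closed normal subgroup $R_T$ such that $(G,R_T)$ has relative property (T) and $G/R_T$ has the Haagerup property (\cite{Cor}). A large part of $R_T$ may come from simple factors of rank one acting on the radical.

Lafforgue introduced strong property (T), in which unitary representations are replaced by representations of small exponential growth (\cite{Laf08}). His proof for $SL_3(\R)$ does not use Kazhdan's pair, but the H\"older regularity of $SO(2)$-bi-invariant coefficients of $SO(3)$. The result was extended to all higher rank simple groups in \cite{Liao} and \cite{dLdlS}. De la Salle proved it for their products and their lattices, as well as for some Lie groups which are not semisimple (\cite[Thm. 1.1 and Rem. 4.3]{dlS}). It is an ingredient in the work of Brown, Fisher and Hurtado on Zimmer's conjecture (\cite{BFH}). In the other direction, Lafforgue showed that infinite hyperbolic groups, and hence simple Lie groups of rank one, do not have strong property (T) (\cite{Laf08}; see \cite{LD} for relatively hyperbolic groups).

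These results leave the relative problem open. A representation pulled back from a quotient of rank one is trivial on the radical, so it says nothing about pairs such as
$$\big(Sp(n,1)\ltimes\mathbb{H}^{n+1},\mathbb{H}^{n+1}\big)\quad\text{or}\quad\big((SL_2(\R)\times SL_2(\R))\ltimes M_2(\R),M_2(\R)\big).$$
To our recollection, the failure of a relative strong property (T) for $SL_2(F)\ltimes F^2$ has been attributed to Lafforgue (cf. \cite{Laf10}). We could not check the exact statement, and we claim no novelty for that particular pair. We are not aware of any general result. The case of uniformly bounded representations is a different problem, studied in \cite{DV}.

\subsection*{Main results}
The groups that we let act are locally compact, second countable and compactly generated. We write $|g|$ for the word length with respect to a compact symmetric generating neighbourhood $S$ of the identity. Representations and affine actions are strongly continuous and take place on Hilbert spaces.

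\begin{definition}\label{def:rel}
Let $H$ be a subgroup of $G$. The pair $(G,H)$ has \emph{relative strong property (T)} if there is $s>0$ with the following property. For every $C\geq1$, there are compactly supported complex measures $m_n$ on $G$, with $m_n(G)=1$, such that for every representation $\pi$ with $\Vert\pi(g)\Vert\leq Ce^{s|g|}$, the operators $\pi(m_n)$ converge in norm, uniformly in $\pi$, to an operator whose range consists of $H$-invariant vectors.

An affine action $g\cdot v=\pi(g)v+b(g)$ has \emph{polynomial growth of degree $d$} if $\Vert\pi(g)\Vert\leq C(1+|g|)^d$ for some $C$. It has \emph{proper orbits} if, for every vector $v$, $\Vert g\cdot v\Vert\to\infty$ as $g\to\infty$.
\end{definition}

\begin{remark}
When $H=G$, the limit is a projection on the invariant vectors and we recover strong property (T) (see \cite[Section 2]{dlS}). Since the actions are not isometric, it matters that every orbit is proper: a linear action can have some proper orbits, although it fixes the origin.
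\end{remark}

Let $G$ be a connected Lie group, with Levi decomposition $\mathfrak g=\mathfrak s\ltimes\mathfrak r$. Let $\mathfrak s_+$ be the sum of the simple ideals of $\mathfrak s$ of real rank at least $2$. We denote by $R_+$ the smallest closed normal subgroup of $G$ whose Lie algebra contains $\mathfrak s_+$. Our first result solves the relative problem.

\begin{mainthm}\label{mainpairs}
Let $H$ be a subgroup of a connected Lie group $G$. The following are equivalent:
\begin{enumerate}
\item the image of $H$ in $G/R_+$ is relatively compact;
\item the pair $(G,H)$ has relative strong property (T);
\item every affine action of $G$ with polynomial growth has an $H$-fixed point;
\item every affine action of $G$ with polynomial growth has a bounded $H$-orbit.
\end{enumerate}
\end{mainthm}

The implication $(1)\Rightarrow(2)$ follows from de la Salle's theorem by a known argument. The main point is $(4)\Rightarrow(1)$, which comes from a statement that is not specific to Lie groups.

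\begin{mainthm}\label{mainproper}
Let $G$ have a closed amenable normal subgroup $N$ such that $G/N$ has a cocompact lattice isomorphic to a product of $r\geq0$ infinite hyperbolic groups. Then $G$ has an affine action with proper orbits and polynomial growth of degree $2r$. Hence $(G,H)$ has relative strong property (T) only if $H$ is relatively compact.
\end{mainthm}

The extension need not split and $N$ need not be compactly generated. The theorem applies for instance to $SL_2(\Z)\ltimes\Z^2$, and to every finitely generated group with an amenable normal subgroup and a hyperbolic quotient.

De la Salle raised the question whether strong property (T) passes to lattices (\cite[Introduction]{dlS}). Our last result answers it for connected Lie groups.

\begin{mainthm}\label{mainlattices}
For a connected Lie group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ has strong property (T);
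\item $G/R_+$ is compact;
\item $G$ has property (T) and $\mathfrak s$ has no simple ideal of real rank $1$.
\end{enumerate}
A lattice in $G$ has strong property (T) if and only if these conditions hold.
\end{mainthm}

\subsection*{Organisation of the paper}
In Section \ref{sec:prelim}, we reduce Theorem \ref{mainproper} to the construction of equivalent norms on $L^2(G)$ for which the regular representation has almost invariant vectors and uniformly polynomial growth.

In Section \ref{sec:hyp}, we construct such norms for products of hyperbolic groups. The idea of building a norm from sums over pieces of spheres, cut out by their distances to finitely many points, is Lafforgue's (\cite{Laf08}, \cite{Laf12}). What we add is that the new inner product can be taken to be a \emph{compact perturbation} of the usual one.

In Section \ref{sec:ext}, we show that compact perturbations lift through any amenable kernel, which proves Theorem \ref{mainproper}. Finally, in Section \ref{sec:lie}, we prove Theorems \ref{mainpairs} and \ref{mainlattices}.

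\section{Preliminaries}\label{sec:prelim}

\subsection{Relative strong property (T)}
If $\Vert\pi(g)\Vert\leq C(1+|g|)^d$ and $b$ is a cocycle for $\pi$, the cocycle identity gives
\begin{equation}\label{eq:cocycle}
\Vert b(g)\Vert\leq C(1+|g|)^{d+1}\sup_{h\in S}\Vert b(h)\Vert.
\end{equation}

\begin{lem}\label{lem:fixed}
If $(G,H)$ has relative strong property (T), then every affine action of $G$ with polynomial growth has an $H$-fixed point.
\end{lem}
\begin{proof}
Let $\mathcal H$ be the Hilbert space. By \eqref{eq:cocycle}, the representation $\tilde\pi(g)(v,\tau)=(\pi(g)v+\tau b(g),\tau)$ on $\mathcal H\oplus\C$ has polynomial growth, so Definition \ref{def:rel} applies to it for some $C$. Since $m_n(G)=1$, the limit of $\tilde\pi(m_n)(0,1)$ is of the form $(v,1)$. It is $H$-invariant, which means that $H$ fixes $v$.
\end{proof}

\begin{lem}\label{lem:compact}
Let $L$ be a closed normal subgroup of $G$ such that $(G,L)$ has relative strong property (T). If the image of $H$ in $G/L$ is relatively compact, then $(G,H)$ has relative strong property (T).
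\end{lem}
\begin{proof}
Let $Z$ be the closure of the image of $H$. Lift its Haar measure to a compactly supported probability measure $\nu$ on $G$. The group $G/L$ acts on the space of $L$-invariant vectors, and $\pi(\nu)$ maps this space into the $Z$-invariant vectors. So we can replace $m_n$ by $\nu*m_n$.
\end{proof}

\subsection{Renormings of the regular representation}
Let $\lambda_G$ be the left regular representation. If $A$ is a bounded, positive and invertible operator on $L^2(G)$, we set $\Vert v\Vert_A=\langle Av,v\rangle^{1/2}$. We use the same notation for the associated operator norm.

\begin{definition}
The group $G$ has \emph{property $(P_d)$} if there is $C$ such that, for every $\varepsilon>0$, there are $A$ as above and $\xi\in L^2(G)$ with
$$\Vert\lambda_G(g)\Vert_A\leq C(1+|g|)^d\ \text{ for all }g\in G,\qquad\Vert\xi\Vert_A=1,\qquad\sup_{g\in S}\Vert\lambda_G(g)\xi-\xi\Vert_A\leq\varepsilon.$$
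\end{definition}

The constant $C$ does not depend on $\varepsilon$, while no uniform bound is required on $A$ and $A^{-1}$. By \eqref{eq:cocycle}, we can replace $S$ in the last condition by any fixed compact set.

\begin{lem}\label{lem:proper}
If $G$ has $(P_d)$, then $G$ has an affine action with proper orbits and polynomial growth of degree $d$.
\end{lem}
\begin{proof}
We use the classical direct sum construction from the theory of the Haagerup property. Let $A_j,\xi_j$ correspond to $\varepsilon=2^{-j}$, and let $\pi$ be the direct sum of the regular representations on the spaces $(L^2(G),\Vert\cdot\Vert_{A_j})$. Then $\Vert\pi(g)\Vert\leq C(1+|g|)^d$. By \eqref{eq:cocycle}, the series $b(g)=\bigoplus_j(\lambda_G(g)\xi_j-\xi_j)$ converges uniformly on compact sets, so it defines a continuous cocycle.

Let $v=(v_j)$. The $j$-th component of $g\cdot v$ is $\lambda_G(g)(v_j+\xi_j)-\xi_j$. The coefficients of $\lambda_G$ vanish at infinity and equivalent norms have the same weak topology, so this component tends weakly to $-\xi_j$ as $g\to\infty$. Therefore $\liminf_{g\to\infty}\Vert g\cdot v\Vert^2\geq\sum_{j=1}^J\Vert\xi_j\Vert_{A_j}^2=J$ for every $J$.
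\end{proof}

\begin{lem}\label{lem:induction}
Let $G'$ be a closed cocompact subgroup of $G$ such that $G/G'$ carries an invariant probability measure. If $G'$ has $(P_d)$, then so does $G$.
\end{lem}
\begin{proof}
Choose a Borel section $\sigma:G/G'\to G$ with relatively compact image, and set $\alpha(g,x)=\sigma(gx)^{-1}g\sigma(x)\in G'$. The set $\alpha(S\times G/G')$ is relatively compact, so the cocycle identity gives $|\alpha(g,x)|_{G'}\leq K|g|$ for some $K$. The representation $\lambda_G$ is induced from $\lambda_{G'}$, so it is realized on $L^2(G/G';L^2(G'))$ by $(g\cdot F)(gx)=\lambda_{G'}(\alpha(g,x))F(x)$. Given $A$ and $\xi$ for $G'$, it is now enough to let $A$ act on each fibre and to take the constant function equal to $\xi$.
\end{proof}

\section{Products of hyperbolic groups}\label{sec:hyp}

This section is devoted to the following result.

\begin{theorem}\label{thm:hyp}
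A product $Q$ of $r$ infinite hyperbolic groups has $(P_{2r})$. Furthermore, the operators $A$ can be chosen so that $A\leq1$ and $A-1$ is compact.
\end{theorem}

\subsection{Cells}
Let $\Gamma$ be an infinite hyperbolic group, with a finite symmetric generating set that we order once and for all. Let $d$ be the left-invariant word metric, $B(z,R)$ its closed balls, and
$$(x|y)_w=\tfrac12\big(d(x,w)+d(y,w)-d(x,y)\big)$$
the Gromov product, which is $1$-Lipschitz in $x$ and in $y$. Fix an integer $\delta\geq1$ such that the following hold for all vertices (\cite[Ch. III.H]{BH}):
\begin{itemize}
\item[(H1)] $(x|z)_w\geq\min\big((x|y)_w,(y|z)_w\big)-\delta$;
\item[(H2)] every geodesic from $x$ to $y$ has a vertex at distance at most $(x|y)_w+\delta$ from $w$.
\end{itemize}
Set $R=3\delta$, and for $y,z\in\Gamma$ let
$$C(z,y)=\{y'\in\Gamma\mid d(y',u)=d(y,u)\text{ for all }u\in B(z,R)\}.$$
A \emph{cell} is a pair $c=(z,C(z,y))$. We call $z$ its \emph{centre} and $d(z,y)$ its \emph{depth}, and we also write $c$ for the finite set $C(z,y)$. The number of cells with a given centre and a given depth is at most $K_0=(2R+1)^{|B(e,R)|}$.

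\begin{lem}\label{lem:shadow}
If $y'\in C(z,y)$ and $(y|w)_z\leq\delta$, then $d(y',w)=d(y,w)$.
\end{lem}
\begin{proof}
We can assume that $d(z,w)>R$. Let $u$ be the vertex at distance $R$ from $z$ on a geodesic from $z$ to $w$. Then $(w|u)_z=R>2\delta$ and
$$(y'|u)_z=(y|u)_z\leq(y|w)_z\leq\delta.$$
By (H1), this forces $(y'|w)_z\leq2\delta$. By (H2), the geodesics from $y$ to $w$ and from $y'$ to $w$ meet $B(z,R)$. Both distances are thus equal to $\min_{x\in B(z,R)}\big(d(y,x)+d(x,w)\big)$.
\end{proof}

For $o,y\in\Gamma$, let $\gamma(o,y)$ be the geodesic from $o$ to $y$ which moves from a vertex $x\neq y$ to $xa$, where $a$ is the first generator with $d(xa,y)<d(x,y)$. This construction is equivariant under left translations.

Suppose that $z\in\gamma(o,y)$ and $y'\in C(z,y)$. If $w$ is at distance at most $1$ from the part of $\gamma(o,y)$ between $o$ and $z$, then $(y|w)_z\leq1$, so $d(y',w)=d(y,w)$ by Lemma \ref{lem:shadow}. Hence
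\begin{equation}\label{eq:initial}
\begin{gathered}
\gamma(o,y)\text{ and }\gamma(o,y')\text{ coincide up to }z,\\
\text{and }d(y',x)=d(y,x)\text{ for every vertex }x\text{ of this common part.}
\end{gathered}
\end{equation}
We say that a cell $c$ with centre $z$ is \emph{$o$-outgoing} if $z\in\gamma(o,y)$ for some $y\in c$, or equivalently for all $y\in c$. Such a cell is contained in a sphere around $o$.

\begin{lem}\label{lem:decomposition}
There is $K_1$ with the following property. Let $o,o'\in\Gamma$, let $L=d(o,o')$, and let $c'$ be an $o'$-outgoing cell with centre $z'$. Then $c'$ is a disjoint union of at most $K_1(L+1)$ cells which are $o$-outgoing, have depth at most that of $c'$, and have their centres in $B(z',L+K_1)$.
\end{lem}
\begin{proof}
For $y\in c'$, let $z(y)$ be the first vertex $z$ of $\gamma(o,y)$ such that
\begin{equation}\label{eq:stop}
d(z,y)\leq d(z',y)\qquad\text{and}\qquad(y|w)_z\leq\delta\ \text{ for all }w\in B(z',R).
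\end{equation}
It exists because $z=y$ satisfies \eqref{eq:stop}. Let $y'\in C(z(y),y)$. By Lemma \ref{lem:shadow}, $y$ and $y'$ have the same distances to the points of $B(z',R)$, so $y'\in c'$. Together with \eqref{eq:initial}, this shows that the conditions \eqref{eq:stop} are the same for $y$ and $y'$ at all the vertices up to $z(y)$. Thus $z(y')=z(y)$. The cells $(z(y),C(z(y),y))$ therefore form a partition of $c'$. They are $o$-outgoing, and their depths are at most that of $c'$.

We now locate their centres. Fix $y\in c'$ and set $p=(z'|y)_o$. Let $z$ be the vertex of $\gamma(o,y)$ at distance $k$ from $o$. For any $w$, we have
\begin{equation}\label{eq:products}
(y|w)_z=(w|y)_o-(w|z)_o,\qquad(w|z)_o\geq\min\big((w|y)_o,k\big)-\delta.
\end{equation}
If $w\in B(z',R)$, then $(w|y)_o\leq p+R$. Since $p\leq d(o,z')$, we also have $d(z',y)\geq d(o,y)-p$. So \eqref{eq:stop} holds as soon as $k\geq p+R$.

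It follows that for $z=z(y)$ we have $k\leq p+R+1$. Taking $w=z'$ in \eqref{eq:stop} and \eqref{eq:products}, we also get $(z'|z)_o\geq p-\delta$. Moreover,
$$d(o,z')-p=(o|y)_{z'}\leq(o'|y)_{z'}+L=L.$$
With $R'=R+1+2\delta$, we obtain
\begin{align*}
d(z,z')&=d(o,z')+k-2(z'|z)_o\leq L+R',\\
(o|z')_z&=k-(z'|z)_o\leq R'-\delta.
\end{align*}
By (H2), $z$ is at distance at most $R'$ from one of the last $L+2R'+1$ vertices of $\gamma(o,z')$. So there are at most $(L+2R'+1)|B(e,R')|$ possible centres. For a given centre $z$, the depth
$$d(z,y)=d(z',y)-d(z,z')+2(y|z')_z$$
takes at most $2\delta+1$ values, because $d(z',y)$ is constant on $c'$. Each centre thus carries at most $(2\delta+1)K_0$ cells of the partition.
\end{proof}

\subsection{A compact quadratic form}
Fix an integer $M\geq1$. Let $\mathcal C_o$ be the set of $o$-outgoing cells of depth at most $M$, and let $z_c$ denote the centre of a cell $c$. For $f\in\ell^2(\Gamma)$, set $f(c)=\sum_{y\in c}f(y)$ and
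$$q_o(f)^2=\sum_{c\in\mathcal C_o}\frac{|f(c)|^2}{(1+d(o,z_c))^2},\qquad q=q_e.$$
Choose $y_0,\dots,y_{M-1}$ with $|y_n|=n$, and set
$$\mu=\sum_{n=0}^{M-1}\delta_{y_n},\qquad\varphi(y)=\max\Big(0,1-\frac{|y|}{M}\Big).$$

\begin{prop}\label{prop:form}
We have $q(f)^2=\langle Tf,f\rangle$ for a compact positive operator $T$ on $\ell^2(\Gamma)$. There is $K\geq1$, independent of $M$, such that for all $f\in\ell^2(\Gamma)$, all $g\in\Gamma$ and every generator $a$,
\begin{enumerate}
\item $q(\lambda_\Gamma(g)f)\leq K(1+|g|)^2q(f)$;
\item $|\langle f,\varphi\rangle|\leq KM^{1/2}q(f)$ and $|\langle f,\lambda_\Gamma(a)\varphi-\varphi\rangle|\leq KM^{-1/2}q(f)$;
\item $\langle\mu,\varphi\rangle\geq M/2$, $\Vert\mu\Vert_2^2=M$ and $q(\mu)^2\leq2M$.
\end{enumerate}
\end{prop}
\begin{proof}
A cell of $\mathcal C_e$ has at most $|B(e,M)|$ points, and a point belongs to at most $M+1$ cells of $\mathcal C_e$. So $f\mapsto(f(c))_c$ is bounded from $\ell^2(\Gamma)$ to $\ell^2(\mathcal C_e)$. The weight $(1+|z_c|)^{-2}$ tends to $0$ at infinity on $\mathcal C_e$, so $T$ is compact.

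(1) Let $L=d(o,o')$. Decompose each $c'\in\mathcal C_{o'}$ by Lemma \ref{lem:decomposition}. The pieces belong to $\mathcal C_o$, since the depth does not increase. By the Cauchy--Schwarz inequality,
$$|f(c')|^2\leq K_1(L+1)\sum_{c\text{ piece of }c'}|f(c)|^2.$$
For each piece $c$, we have
$$1+d(o,z_c)\leq(1+2L+K_1)(1+d(o',z_{c'})).$$
Now fix $c\in\mathcal C_o$ and $y\in c$. If $c$ is a piece of $c'$, then $c'=(z',C(z',y))$, where $z'$ is a vertex of the geodesic $\gamma(o',y)$ lying in $B(z_c,L+K_1)$. There are at most $2L+2K_1+1$ such vertices. Summing over $c'$, we get
$$q_{o'}(f)^2\leq K_1(L+1)(1+2L+K_1)^2(2L+2K_1+1)\,q_o(f)^2.$$
This gives (1), because $q(\lambda_\Gamma(g)f)=q_{g^{-1}}(f)$ by equivariance.

(2) The functions $\varphi$ and $\lambda_\Gamma(a)\varphi-\varphi$ are supported in $B(e,M)$ and are bounded by $1$ and $1/M$ respectively. Their values at $y$ depend only on $d(y,e)$ and $d(y,a)$, so they are constant on the cells with centre $e$. The ball $B(e,M)$ is the disjoint union of at most $K_0(M+1)$ such cells, which all belong to $\mathcal C_e$ and have weight $1$. We conclude by the Cauchy--Schwarz inequality.

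(3) The first two assertions are clear. A cell of $\mathcal C_e$ lies in a sphere around $e$, so it contains at most one of the points $y_n$. For each $k$, the point $y_n$ lies in at most one cell $c\in\mathcal C_e$ with $|z_c|=k$. Hence $q(\mu)^2\leq M\sum_{k\geq0}(1+k)^{-2}\leq2M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
If $r=0$, take $A=1$. Otherwise, write $Q=\Gamma_1\times\dots\times\Gamma_r$, generated by the union of the generating sets of the factors. Apply Proposition \ref{prop:form} to each factor, with the same $M$ and a common constant $K$. On $\ell^2(Q)=\bigotimes_i\ell^2(\Gamma_i)$, set
$$T=\bigotimes_iT_i,\qquad\varphi=\bigotimes_i\varphi_i,\qquad\mu=\bigotimes_i\mu_i,\qquad A=(1+T)^{-1}.$$
The operator $T$ is compact and positive, so $A\leq1$ and $A-1$ is compact.

Assertions (1) and (2) of the proposition are inequalities between positive operators, with an operator of rank one on the left-hand side in the case of (2). Such inequalities are preserved by tensor products. So, for $g\in Q$ and a generator $a$,
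\begin{gather*}
\lambda_Q(g)^*(1+T)\lambda_Q(g)\leq K^{2r}(1+|g|)^{4r}(1+T),\\
|\langle f,\lambda_Q(a)\varphi-\varphi\rangle|\leq K^rM^{r/2-1}\langle Tf,f\rangle^{1/2}.
\end{gather*}
The norm $\Vert\cdot\Vert_A$ is dual to $\Vert\cdot\Vert_{1+T}$, that is,
$$\Vert v\Vert_A=\sup_{f\neq0}\frac{|\langle f,v\rangle|}{\Vert f\Vert_{1+T}}.$$
Therefore $\Vert\lambda_Q(g)\Vert_A\leq K^r(1+|g|)^{2r}$ and $\Vert\lambda_Q(a)\varphi-\varphi\Vert_A\leq K^rM^{r/2-1}$. Taking $f=\mu$ gives
$$\Vert\varphi\Vert_A\geq\frac{(M/2)^r}{(M^r+(2M)^r)^{1/2}}\geq4^{-r}M^{r/2}.$$
So the generators move the unit vector $\xi=\varphi/\Vert\varphi\Vert_A$ by at most $(4K)^r/M$, and $M$ is arbitrary.
\end{proof}

\section{Extensions with amenable kernel}\label{sec:ext}

The next result is where compactness is used. An amenable kernel allows us to imitate $\ell^2(Q)$ inside $L^2(G)$, but only on compact sets of vectors and of group elements. Compactness of $A-1$ deals with the first restriction. For the second, the group elements that we do not control are so long that the trivial bound is sufficient for them.

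\begin{theorem}\label{thm:ext}
Let $Q$ be a product of $r$ infinite hyperbolic groups, and let $p:G\to Q$ be a continuous surjective homomorphism with amenable kernel. Then $G$ has $(P_{2r})$.
\end{theorem}
\begin{proof}
The kernel $N$ is open, so $L^2(N)\subset L^2(G)$. Since $N$ is amenable, there are unit vectors $f_n\in L^2(N)$ such that $\Vert\lambda_G(h)f_n-f_n\Vert\to0$ uniformly for $h$ in compact subsets of $N$ (\cite[Appendix G]{BHV}). This settles the case $r=0$, so we assume $r\geq1$.

Choose $g_x\in p^{-1}(x)$ for each $x\in Q$. The vectors $\lambda_G(g_x)f_n$ have disjoint supports, so
$$W_n\delta_x=\lambda_G(g_x)f_n$$
defines an isometry $W_n:\ell^2(Q)\to L^2(G)$. Write $\rho=\lambda_Q\circ p$ and $\Delta_n(g)=\lambda_G(g)W_n-W_n\rho(g)$. Then
$$\Vert\Delta_n(g)\delta_x\Vert=\Vert\lambda_G(g_{p(g)x}^{-1}\,g\,g_x)f_n-f_n\Vert.$$
For fixed $x$ and for $g$ in a compact set, the element $g_{p(g)x}^{-1}gg_x$ stays in a compact subset of $N$. As $\Vert\Delta_n(g)\Vert\leq2$, we get $\Delta_n(g)\to0$ strongly, uniformly for $g$ in compact sets.

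Let $\varepsilon>0$. The set $p(S)$ is finite and $|p(g)|$ is bounded by a multiple of $|g|$. So Theorem \ref{thm:hyp} gives an operator $A=1+B$ with $B$ compact, a number $a>0$ with $a\leq A\leq1$, and a vector $\xi$, such that
$$\Vert\rho(g)\Vert_A\leq\beta(g):=C(1+|g|)^{2r},\qquad\Vert\xi\Vert_A=1,\qquad\sup_{g\in S}\Vert\rho(g)\xi-\xi\Vert_A\leq\varepsilon.$$
Here $C\geq1$ does not depend on $\varepsilon$, but $a$ does. Set
$$A_n=1+W_nBW_n^*.$$
Then $a\leq A_n\leq1$, and $W_n$ is an isometry from $\Vert\cdot\Vert_A$ to $\Vert\cdot\Vert_{A_n}$. In particular, $W_n\xi$ is a unit vector for $\Vert\cdot\Vert_{A_n}$, and $S$ moves it by at most $2\varepsilon$ when $n$ is large.

It remains to bound the growth. The inequality $\Vert\rho(g)\Vert_A\leq\beta(g)$ reads
$$\rho(g)^*B\rho(g)-\beta(g)^2B\leq\beta(g)^2-1.$$
Since $\beta(g)\geq1$ and $W_nW_n^*\leq1$, it implies
$$1+W_n\rho(g)^*B\rho(g)W_n^*\leq\beta(g)^2A_n.$$
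The left-hand side differs from $\lambda_G(g)^*A_n\lambda_G(g)$ by a self-adjoint operator of norm at most $2\Vert\Delta_n(g^{-1})B\Vert$. Since $B$ is compact, this tends to $0$ uniformly on compact sets. Take $n$ so large that it is at most $a$ whenever $|g|\leq a^{-1/2}$. For these $g$,
$$\lambda_G(g)^*A_n\lambda_G(g)\leq\beta(g)^2A_n+a\leq2\beta(g)^2A_n.$$
If $|g|>a^{-1/2}$, we use only that $\lambda_G(g)$ is unitary and that $a\leq A_n\leq1$, which gives
$$\Vert\lambda_G(g)\Vert_{A_n}\leq a^{-1/2}<|g|\leq\beta(g).$$
Thus $\Vert\lambda_G(g)\Vert_{A_n}\leq\sqrt2\,C(1+|g|)^{2r}$ for every $g\in G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainproper}]
Let $Q$ be the lattice of $G/N$ and $G'$ its preimage in $G$. By Theorem \ref{thm:ext}, $G'$ has $(P_{2r})$. The space $G/G'=(G/N)/Q$ is compact and has an invariant probability measure, so $G$ has $(P_{2r})$ by Lemma \ref{lem:induction}. Lemma \ref{lem:proper} gives the action. Its point stabilizers are compact, so the last assertion follows from Lemma \ref{lem:fixed}.
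\end{proof}

\begin{coro}\label{cor:lie}
For every connected Lie group $G$, the group $G/R_+$ has an affine action with proper orbits and polynomial growth.
\end{coro}
\begin{proof}
The non-compact simple Levi factors of $G/R_+$ have real rank $1$. Let $S_1,\dots,S_r$ be their adjoint groups. Then $G/R_+$ maps onto $S_1\times\dots\times S_r$. The kernel is amenable, as it is built by extensions from the radical, a compact semisimple group and a discrete abelian group. Each $S_i$ has a cocompact lattice (\cite{Borel}), which is an infinite hyperbolic group. So Theorem \ref{mainproper} applies.
\end{proof}

\section{Lie groups and their lattices}\label{sec:lie}

\subsection{The higher rank part}
We use the following case of \cite[Thm. 1.3]{dlS}, in which the simple groups may have infinite centre.

\begin{theorem}[de la Salle]\label{thm:dls}
Let $\Lambda$ be a finite product of connected simple Lie groups of real rank at least $2$, or a lattice in such a product. There are $s_0,t,K>0$ and probability measures $m_n$ supported in $\{h\in\Lambda\mid|h|\leq n\}$ with the following property. If $\Vert\pi(h)\Vert\leq Ce^{s_0|h|}$ for all $h\in\Lambda$, then there is a projection $P$ on the invariant vectors with $\Vert\pi(m_n)-P\Vert\leq KC^2e^{-tn}$.
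\end{theorem}

Let $G$ be a connected Lie group. Let $\tilde S$ be the simply connected group with Lie algebra $\mathfrak s_+$, and $\theta:\tilde S\to G$ the natural homomorphism. Set $W=[\mathfrak s_+,\mathfrak r]$. Let $\mathfrak u$ be the Lie algebra generated by $W$, and $U$ the corresponding analytic subgroup.

By complete reducibility, $\mathfrak g$ is the sum of $\mathfrak s_+$, $W$ and the centralizer of $\mathfrak s_+$. The first and the last of these preserve $W$. It follows that $\mathfrak u$ and $\mathfrak s_++\mathfrak u$ are ideals, the latter being the ideal generated by $\mathfrak s_+$. So $\theta(\tilde S)U$ is a normal subgroup of $G$, and its closure is $R_+$.

\begin{prop}\label{prop:mautner}
Let $\Lambda$ be $\tilde S$ or a lattice in $\tilde S$. Let $G'$ be a closed compactly generated subgroup of $G$ containing $\theta(\Lambda)U$. Then $(G',\overline{\theta(\Lambda)U})$ has relative strong property (T).
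\end{prop}

The proof is the version of the Mautner phenomenon used in \cite[Section 4]{Laf08} and \cite[Section 4]{dlS}: a H\"older estimate beats the growth of the representation. We include it because we also need it when $\Lambda$ is a lattice.

\begin{lem}\label{lem:contract}
The space $W$ is spanned by vectors $X$ for which there is $h\in\Lambda$ such that $\Ad(\theta(h))^{-k}X$ tends to $0$ exponentially fast as $k\to+\infty$.
\end{lem}
\begin{proof}
The space $W$ is a sum of non-trivial irreducible $\tilde S$-modules. Let $W'$ be one of them. By the Borel density theorem (\cite[Thm. 5.5]{Rag}), $W'$ is irreducible under $\Lambda$. The set of vectors of $W'$ as in the statement is $\Lambda$-invariant, so it is enough to show that it is non-zero.

If it were zero, all the eigenvalues of the elements of $\Lambda$ on $W'$ would have modulus $1$, so their traces would be bounded. The algebra that they span is semisimple, so its trace form is non-degenerate, and the image of $\Lambda$ would be bounded. Then $\Lambda$, and by Borel density also $\tilde S$, would preserve an inner product on $W'$. This is impossible, as $\mathfrak s_+$ has no compact factor and acts non-trivially.
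\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mautner}]
We can assume that $\mathfrak s_+\neq0$. Fix a norm on $\mathfrak g$ and constants $\kappa,b>0$ such that $|\theta(h)|_{G'}\leq\kappa|h|$ and $\Vert\Ad(\theta(h))^{-1}\Vert\leq e^{b|h|}$ for $h\in\Lambda$. By Lemma \ref{lem:contract}, there are a basis $(X_i)$ of $W$, elements $h_i\in\Lambda$ and $a>0$ such that $\Vert\Ad(\theta(h_i))^{-k}X_i\Vert=O(e^{-ak})$. With $s_0,t,m_n$ as in Theorem \ref{thm:dls}, set $\alpha=t/(b+t+1)$ and choose $s>0$ such that
$$\kappa s\leq\min(s_0,1),\qquad\kappa s|h_i|<a\alpha\ \text{ for all }i.$$
Let $\pi$ be a representation of $G'$ with $\Vert\pi(g)\Vert\leq Ce^{s|g|}$. By Theorem \ref{thm:dls}, $\Vert\pi(\theta_*m_n)-P\Vert\leq KC^2e^{-tn}$, where $P$ is a projection on the $\theta(\Lambda)$-invariant vectors. We must show that $U$ fixes the range of $P$.

By density, it is enough to consider $w=Pv$, where $v=\pi(f)v_0$ with $f\in C_c^\infty(G')$. In the rest of the proof, implied constants may depend on $\pi$ and $v$. We have $\Vert\pi(\exp Y)v-v\Vert=O(\Vert Y\Vert)$ for $Y\in W$ with $\Vert Y\Vert\leq1$. If $\Vert Y\Vert\leq e^{-(b+t+1)n}$, then
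$$(\pi(\exp Y)-1)\pi(\theta_*m_n)v=\int_\Lambda\pi(\theta(h))\big(\pi(\exp(\Ad(\theta(h))^{-1}Y))-1\big)v\,dm_n(h)$$
has norm $O(e^{\kappa sn}e^{-(t+1)n})=O(e^{-tn})$. Since $\Vert w-\pi(\theta_*m_n)v\Vert=O(e^{-tn})$, taking the largest admissible $n$ gives the H\"older estimate
$$\Vert\pi(\exp Y)w-w\Vert=O(\Vert Y\Vert^\alpha)\qquad\text{as }Y\to0\text{ in }W.$$
Now fix $\tau\in\R$ and set $Y_k=\tau\Ad(\theta(h_i))^{-k}X_i$. As $w$ is fixed by $\theta(h_i)$,
$$\Vert\pi(\exp\tau X_i)w-w\Vert=\Vert\pi(\theta(h_i))^k(\pi(\exp Y_k)w-w)\Vert=O\big(e^{(\kappa s|h_i|-a\alpha)k}\big),$$
which tends to $0$. So the Lie algebra of the stabilizer of $w$ contains every $X_i$, hence it contains $\mathfrak u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainpairs}]
By Proposition \ref{prop:mautner} with $\Lambda=\tilde S$ and $G'=G$, the pair $(G,R_+)$ has relative strong property (T). So $(1)\Rightarrow(2)$ follows from Lemma \ref{lem:compact}. The implication $(2)\Rightarrow(3)$ is Lemma \ref{lem:fixed}, and $(3)\Rightarrow(4)$ is clear.

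For $(4)\Rightarrow(1)$, pull back to $G$ the action given by Corollary \ref{cor:lie}. It still has polynomial growth. Since every orbit of $G/R_+$ is proper, $H$ can have a bounded orbit only if its image in $G/R_+$ is relatively compact.
\end{proof}

\begin{remark}
It follows that a connected Lie group has an affine action with proper orbits and polynomial growth if and only if all its simple Levi factors have real rank at most $1$. By \cite{HKdL}, these are exactly the connected Lie groups with the Approximation Property of Haagerup and Kraus.
\end{remark}

\subsection{Lattices}
Let $R$ be the radical of $G$. Let $M$ be the closed connected normal subgroup whose Lie algebra is the sum of $\mathfrak r$ and the compact ideals of $\mathfrak s$. Then $M/R$ is compact, and $G/M$ is semisimple without compact factors. The next lemma is classical.

\begin{lem}\label{lem:auslander}
If $\Gamma$ is a lattice in $G$, then $\Gamma M/M$ is a lattice in $G/M$ and $\Gamma$ is cocompact in $\Gamma M$.
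\end{lem}
\begin{proof}
Let $F$ be the closure of $\Gamma R$. By Auslander's theorem (\cite[Thm. 8.24]{Rag}), its identity component $F^0$ is solvable. Since $M/R$ is compact, the image of $F$ in $G/M$ is closed. This image has finite covolume, so its Lie algebra is an ideal by Borel density. Being solvable, this ideal is zero. Thus the image of $F$ is a lattice, and it is equal to $\Gamma M/M$.

The group $\Gamma\cap F^0$ is a lattice in the connected solvable Lie group $F^0$, so it is cocompact by Mostow's theorem (\cite[Thm. 3.1]{Rag}). Since $F=\Gamma F^0$, the group $\Gamma$ is cocompact in $F$. Finally, $F$ contains $R$, so it is cocompact in $FM=\Gamma M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainlattices}]
The equivalence of (1) and (2) is Theorem \ref{mainpairs} with $H=G$. They imply (3): strong property (T) implies property (T), and an ideal of rank $1$ would give a non-compact quotient of $G/R_+$. If (3) holds, then $G/R_+$ has a compact Levi factor. It is then amenable and has property (T), so it is compact.

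Let $\Gamma$ be a lattice in $G$, and assume first that it has strong property (T). The action of Corollary \ref{cor:lie} gives an action of $\Gamma$ with polynomial growth, which has a fixed point by Lemma \ref{lem:fixed}. So the image of $\Gamma$ in $G/R_+$ has compact closure. This compact subgroup has finite covolume. Hence $G/R_+$ has finite Haar measure, and it is compact.

Conversely, assume (1), (2) and (3). Then $G/M$ has Lie algebra $\mathfrak s_+$, so $\tilde S\to G/M$ is a covering. By Lemma \ref{lem:auslander}, $G'=\Gamma M$ is closed and $\Lambda=\theta^{-1}(G')$ is a lattice in $\tilde S$. The group $G'$ has finite covolume in $G$, so it has property (T) and is compactly generated (\cite[Ch. 1]{BHV}).

As $U\subset M$, we have $\theta(\Lambda)U=G'\cap\theta(\tilde S)U$, so the closure $L$ of this group is normal in $G'$. Since $G'=\theta(\Lambda)M$, the quotient $G'/L$ is a continuous image of the amenable group $M$. It also has property (T), so it is compact. By Proposition \ref{prop:mautner} and Lemma \ref{lem:compact}, $G'$ has strong property (T). By Lemma \ref{lem:auslander}, $\Gamma$ is a cocompact lattice in $G'$, and strong property (T) passes to cocompact lattices (\cite[Section 4]{Laf08}).
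\end{proof}

\end{document}
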